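# A maximal inequality for orthomartingales along lower sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sums of $d$-parameter martingale differences over an increasing sequence of lower subsets of $\{1,\dots,n\}^d$. For arbitrary commuting filtrations we prove an $L^2$ maximal inequality with constant $C(\log^* n)^{(d-1)/2}$, where $\log^*$ is the inverse of the tower function. The Rademacher–Menshov theorem gives $C\log n$. We also prove a variational inequality. As applications, we bound the hyperbolic cross maximal function in every dimension, and we show that hyperbolic cross sums and hyperbolic Riesz means converge almost everywhere under a weight which grows more slowly than every iterate of the logarithm.

## 1. Introduction

Let $(\Omega,\mathcal A,\mu)$ be a probability space with $d$ filtrations $(\mathcal F^{(q)}_i)_{0\le i\le n}$, $1\le q\le d$. We assume that the conditional expectations $E^{(q)}_i=E(\cdot\,|\,\mathcal F^{(q)}_i)$ commute. Product filtrations have this property, and so do the completely commuting filtrations used for stationary random fields (cf. [VW14]).

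In the first two sections $[a,b]$ denotes an interval of integers. Vectors are ordered coordinatewise. The letter $C$ denotes constants depending only on $d$. Put
$$P^{(q)}_i=E^{(q)}_i-E^{(q)}_{i-1},\qquad P_z=P^{(1)}_{z_1}\cdots P^{(d)}_{z_d},\qquad P_\Lambda=\sum_{z\in\Lambda}P_z .$$
The functions $P_zf$ are *orthomartingale differences*. A set $\Lambda\subset[1,n]^d$ is a *lower set* if it contains, with each $z$, all $y\in[1,n]^d$ such that $y\le z$. We are interested in
$$\max_t|P_{\Lambda_t}f|,\qquad \Lambda_0\subset\Lambda_1\subset\cdots\ \text{ lower sets}. \tag{1}$$

For $d=1$ this is Doob's maximal function. If the $\Lambda_t$ are rectangles, the $P_{\Lambda_t}f$ are conditional expectations of a single function, and (1) is bounded in $L^2$ by Cairoli's inequality [Ca70]. For other lower sets this positivity is lost. The basic example is $\Lambda_t=\{z:z_1+\dots+z_d\le t\}$, which for dyadic filtrations gives the hyperbolic cross sums of a multiple Haar series.

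The Fourier analogue of this example has the multipliers $\psi(|\xi_1\cdots\xi_d|/s)$. For $d=2$, Dappa and Trebels [DT85] asked whether the hyperbolic Riesz means converge almost everywhere. Seeger [Se17, Problem 11] asked whether the associated maximal operator is bounded on any $L^p$.

The best general bound for (1) that we know in the literature is $C\log n$, from the Rademacher–Menshov theorem. For the maximum of $N$ Mikhlin multipliers the sharp order is $(\log N)^{1/2}$ [GHS06]. Our multipliers are only of Marcinkiewicz type, and for that class the sharp order is $(\log N)^{d/2}$ [Ho14].

Define $\log^*x=1$ for $x\le2$ and $\log^*x=1+\log^*(\log_2x)$ for $x>2$. We bound (1) with the constant $C(\log^*n)^{(d-1)/2}$ (Theorem 1), prove a variational estimate (Theorem 2), and transfer the bound to Fourier series and integrals (Theorems 9 and 10). We do not obtain a constant independent of $n$, so the paper falls short of a complete answer to the two questions above. The dependence on $n$ enters only through the combinatorial Lemma 4.

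The proof works with one filtration at a time. Each filtration marks the parameters near which it has already seen the partial sums oscillate. Between marks the sums are almost constant, and at marks they evolve as ordinary martingales. This lets us pass in $d$ steps from a sum over a rectangle to a sum over a lower set, at a cost logarithmic in the number of marks. Most of the work goes into bounding that number.

## 2. Main results

**Theorem 1.** *For every increasing sequence of lower sets $\Lambda_t\subset[1,n]^d$ and every $f\in L^2$,*
$$\big\|\max_t|P_{\Lambda_t}f|\big\|_2\le C(\log^*n)^{(d-1)/2}\|f\|_2 .$$

We may take $f$ real. After inserting further lower sets, we may assume that $|\Lambda_t|=t$ for $0\le t\le N=n^d$. Define
$$\Phi(t,u)=\sum_{z\in\Lambda_t,\ z\le u}P_zf,\qquad X(t)=\Phi(t,n,\dots,n),\qquad Y(u)=\Phi(N,u).$$
The argument $p=(p_0,\dots,p_d)$ of $\Phi$ ranges over the product of the *axes* $A_0=[0,N]$ and $A_1=\dots=A_d=[0,n]$. We call $p_0$ the *time* and $p_1,\dots,p_d$ the *levels*. By commutation, $\Phi$ is an $(\mathcal F^{(q)}_i)_i$-martingale in the variable $p_q$.

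A star denotes the maximum of the absolute value over all arguments. Applying Doob's inequality $d$ times gives
$$\|Y^*\|_2\le2^d\|f\|_2,\qquad \|\Phi^*\|_2\le2^d\|X^*\|_2. \tag{2}$$

For an interval $I\subset A_l$, let $w_l(I)$ be the maximum of $|\Phi(p)-\Phi(p')|$ over all $p,p'$ which differ only in the $l$-th coordinate and have $p_l,p'_l\in I$. Intervals are *non-overlapping* if any two share at most an endpoint. Let $\nu_l(\varepsilon)$ be the largest number of non-overlapping intervals with $w_l>\varepsilon$, and let $\nu=\max_l\nu_l$. Put
$$V_r=\max_{0\le l\le d}\ \max_{(I_k)}\Big(\sum_kw_l(I_k)^r\Big)^{1/r},$$
where $(I_k)$ runs over non-overlapping families in $A_l$. Since $\Phi$ vanishes at time $0$, we have $\Phi^*\le V_r$.

**Theorem 2.** *There is an $r=r(d)\in[2,\infty)$ such that $\|V_r\|_2\le C^{\log^*n}\|f\|_2$.*

For $d=1$ the two theorems are the inequalities of Doob and of Lépingle [Le76]. The latter bounds the $L^2$ norm of the $r$-variation of a martingale, $r>2$, by a multiple of its $L^2$ norm. From now on $d\ge2$, and we assume both theorems in dimension $d-1$.

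Given $q\ge1$, we write $p=(\pi,i)$, where $i=p_q$ and $\pi$ collects the other $d$ coordinates. The slice
$$\Phi^{q,i}(\pi)=\Phi(\pi,i)-\Phi(\pi,i-1)$$
is the function $\Phi$ built in dimension $d-1$ from $P^{(q)}_if$ and the sections of the $\Lambda_t$, some of which are repeated. Let $w_l^{q,i}$, $V^{q,i}$, $H^{q,i}$ be its oscillations, its variation of order $r_0=r(d-1)$, and its maximum. Put
$$g^q_i=(V^{q,i})^2+E^{(q)}_{i-1}(V^{q,i})^2,\qquad G^2=\sum_{q,i}g^q_i,$$
and define $G_0$ in the same way with $H^{q,i}$ in place of $V^{q,i}$. The induction hypothesis, (2) and orthogonality give
$$\|G\|_2\le C^{\log^*n}\|f\|_2,\qquad \|G_0\|_2\le C(\log^*n)^{(d-2)/2}\|f\|_2. \tag{3}$$

For a nonrandom interval $I=[a,b]\subset A_l$ let
$$\kappa_l(I)^2=\sum_{q\ne l}\sum_i\Big(w_l^{q,i}(I)^2+E^{(q)}_{i-1}w_l^{q,i}(I)^2\Big)+\sum_{a<i\le b}g^l_i ,$$
the last sum being omitted for $l=0$. The triangle inequality in $\ell^{r_0/2}$ and its conditional version show that, almost surely, $\sum_k\kappa_l(I_k)^{r_0}\le G^{r_0}$ for all non-overlapping families.

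Given $\delta>0$, cut each axis, from left to right, into maximal disjoint intervals with $\kappa_l\le\delta$. We call these random intervals *cells*. Each axis has at most
$$K=1+(G/\delta)^{r_0} \tag{4}$$
cells. One step in time adds a single term $P_zf$, and one step in a level adds a single slice. Hence
$$w_l([a,a+1])\le\kappa_l([a,a+1])\le G,\qquad |X(a+1)-X(a)|\le2G_0. \tag{5}$$

We begin by constructing the marks.

**Lemma 3.** *Let $\varepsilon>0$, $1\le q\le d$, $l\ne q$. There are $\mathcal F^{(q)}_i$-measurable sets $M^q_l(i)\subset A_l$, increasing in $i$, with the following properties.*

- *$M^q_l(0)$ consists of the two endpoints of $A_l$, and $|M^q_l(n)|\le2+4\nu_l(\varepsilon)$.*
- *Let $a$ and $b>a+1$ be consecutive elements of $M^q_l(i)$. If $p_q\le i$, then moving $p_l$ within $[a,b]$ changes $\Phi(p)$ by at most $3\varepsilon$.*

*Proof.* At step $i$, let $w$ be defined like $w_l$, with the restriction $p_q\le i$. Start from $M^q_l(i-1)$. As long as there are consecutive elements $a$ and $b>a+1$ with $w([a,b])>3\varepsilon$, take the leftmost such pair and the least $c$ with $w([a,c])>\varepsilon$. If $w([c,b])>\varepsilon$, insert $c$. Otherwise $w([c-1,c])>\varepsilon$, and we insert $c-1$ and $c$.

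Count the gaps with $w>\varepsilon$, counting those of length one twice. This number does not decrease with $i$, it increases at each insertion, and it never exceeds $2\nu_l(\varepsilon)$. ∎

Replacing $p_l$ by the nearest element of $M^q_l(p_q)$ on a chosen side will be called *rounding*. A mark is left unchanged. One rounding changes $\Phi(p)$ by at most $3\varepsilon$.

Different filtrations choose different marks. The next lemma produces a common point from interlacing sets of marks. Its recursion is the deterministic coin tossing of Cole and Vishkin [CV86]; a similar recursion is used for the interior point problem in [BNSV15].

**Lemma 4.** *For every $U\ge1$ there is an inclusion-preserving map $M\mapsto\widehat M$ on the subsets of $[0,U]$, with $M\subset\widehat M$ and $|\widehat M|\le(|M|+2)^{C\log^*U}$, which has the following property. If $x_0<\dots<x_m$ lie in $[0,U]$ and $m\ge C^{\log^*U}$, then some $\theta\in[x_0,x_m]$ belongs to $\widehat M$ for every $M$ meeting all the intervals $[x_k,x_{k+1})$.*

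*Proof.* For $U\le3$ take $\widehat M=[0,U]$. Let $U\ge4$. For $a<b$, exactly one integer $\gamma(a,b)$ in $(a,b]$ is divisible by the highest power of $2$ occurring there. Let $e(a,b)\le\log_2U$ be the exponent of that power.

Put $L=\{e(a,b):a,b\in M,\ a<b\}$. Every such value is attained by consecutive elements of $M$, so $|L|\le|M|$. The set $\widehat L\subset[0,\lfloor\log_2U\rfloor]$ is defined by recursion. Let $\widehat M$ consist of $M$ and of those numbers
$$2^e\lfloor a/2^e\rfloor,\qquad 2^e(\lfloor a/2^e\rfloor+1)\qquad(a\in M,\ e\in\widehat L)$$
which lie in $[0,U]$. Then $|\widehat M|\le|M|(1+2|\widehat L|)$, which gives the size bound. Also $\gamma(a,b)\in\widehat M$ for all $a<b$ in $M$.

Put $e_k=e(x_k,x_{k+1})$. Uniqueness of $\gamma$ gives $e_k\ne e_{k+1}$. If $a_k\in M\cap[x_k,x_{k+1})$, then
$$(x_k,x_{k+1}]\subset(a_{k-1},a_{k+1}]\subset(x_{k-1},x_{k+2}]. \tag{6}$$
If $e_k>\max(e_{k-1},e_{k+1})$ for some $k$, we take $\theta=\gamma(x_k,x_{k+1})=\gamma(a_{k-1},a_{k+1})$.

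Otherwise $e_k$ is strictly monotone on a stretch $\alpha\le k\le\beta$ of at least $m/2$ indices. For $\alpha<k<\beta$, (6) shows that $L$ meets $[e_k,\max(e_{k-1},e_{k+1})]$. List every second one of these $e_k$ as $y_0<\dots<y_{m'}$, with $m'\ge m/4-2$. Then $L$ meets every $[y_j,y_{j+1})$. By induction there is an $e\in\widehat L$, independent of $M$, lying strictly between $e_\alpha$ and $e_\beta$.

If $e_\alpha<e<e_\beta$, let $\theta$ be the least multiple of $2^e$ exceeding $x_\alpha$. It lies in $(x_{\alpha+1},x_{\beta+1}]$, so it equals $2^e(\lfloor a_\alpha/2^e\rfloor+1)$. If $e_\alpha>e>e_\beta$, let $\theta$ be the greatest multiple of $2^e$ not exceeding $x_{\beta+1}$. It lies in $(x_\alpha,x_\beta]$, so it equals $2^e\lfloor a_\beta/2^e\rfloor$.

The recursion has at most $\log^*U$ steps, so $m\ge C^{\log^*U}$ suffices. ∎

We fix an integer $m$, with $\log^*n\le m\le C^{\log^*n}$, which is large enough for Lemma 4 on all axes.

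The supermartingale in the next proof appears in [BT08]. We use the lemma as the Chang–Wilson–Wolff inequality is used in [GHS06].

**Lemma 5.** *Let $(Z_i)$ be a square integrable martingale with $Z_0=0$ and increments $\zeta_i$. Put $Q_i=\sum_{j\le i}(\zeta_j^2+E(\zeta_j^2\,|\,\mathcal F_{j-1}))$. For $0<y\le x/4$,*
$$\mu(\exists i:\ |Z_i|\ge x,\ Q_i\le y^2)\le2e^{-x^2/(8y^2)}\,\mu(Z^*\ge x/4).$$

*Proof.* Since $e^{v-v^2/2}\le1+v+v^2/2$ for real $v$, the process $\exp(\beta Z_i-\beta^2Q_i/2)$ is a supermartingale. Let $\tau$ be the first $i$ with $|Z_i|\ge x/4$. On the event in question $|Z_\tau|\le x/4+y\le x/2$, and so $|Z_i-Z_\tau|\ge x/2$. Apply the maximal inequality for positive supermartingales after $\tau$, conditionally on $\mathcal F_\tau$, with $\beta=\pm x/(2y^2)$. ∎

In the next lemma, marks are taken at resolution $\varepsilon$ and cells at resolution $\delta=c\varepsilon/\sqrt s$, where $c=c(d)\le1/2$ is small. For $i\le i'$ we write $D(\pi)=\Phi(\pi,i')-\Phi(\pi,i)$.

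**Lemma 6.** *For $\varepsilon>0$ and an integer $s\ge1$ there is an event $\Omega(\varepsilon,s)$ with*
$$\mu(\Omega(\varepsilon,s)^c)\le e^{-s}\mu(\Phi^*\ge\varepsilon/32),$$
*on which the following holds for all $q$ and all $i\le i'$.*

*If $(G/\delta)^2\le e^s$ and all $|\widehat M^q_l(n)|\le e^s$, then for $\pi,\pi'\in\prod_{l\ne q}\widehat M^q_l(i)$:*

*(a) $|D(\pi)-D(\pi')|\le\varepsilon$ whenever $\pi_l$ and $\pi'_l$ lie in the same cell for every $l$;*

*(b) $|D(\pi)|\le\varepsilon$ whenever $i$ and $i'$ lie in the same cell.*

*If $G_0\le\delta$ and all $|M^q_l(n)|\le e^s$, then:*

*(c) $|D(\pi)|\le\varepsilon$ for all $\pi\in\prod_{l\ne q}M^q_l(i)$.*

*Proof.* Number the elements of each $\widehat M^q_l(n)$ in order of appearance, breaking ties by size. Prescribe ranks at most $e^s$ for the coordinates of $\pi$ and $\pi'$. Let $\tau$ be the first index at which all these elements are present, with $\tau=n$ if there is none. This is a stopping time, and $\pi,\pi'$ are $\mathcal F^{(q)}_\tau$-measurable.

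For (a), consider the martingale
$$Z_j=\sum_{\tau<h\le j}\big(\Phi^{q,h}(\pi)-\Phi^{q,h}(\pi')\big).$$
If $\pi$ and $\pi'$ lie in the same cells, changing one coordinate at a time gives $Q_n\le d^2\delta^2$.

For (b), prescribe also an integer $0\le k\le e^s$. Let $\tau_k$ be the first $j$ with $\sum_{h\le j}g^q_h\ge k\delta^2$, and consider $Z_j=\sum_{\tau\vee\tau_k<h\le j}\Phi^{q,h}(\pi)$. If $i,i'$ lie in one cell and $k=\lfloor\delta^{-2}\sum_{h\le i}g^q_h\rfloor$, then $\tau_k\le i$ and $Q_{i'}\le2\delta^2$.

For (c), number the elements of $M^q_l(n)$ instead, and consider $Z_j=\sum_{\tau<h\le j}\Phi^{q,h}(\pi)$. Here $Q_n\le G_0^2\le\delta^2$.

Altogether there are at most $Ce^{2ds}$ martingales, and each has $Z^*\le4\Phi^*$. A failure of (a), (b) or (c) forces $|Z_j|\ge\varepsilon/2$ and $Q_j\le d^2\delta^2$ for one of them and some $j$. Lemma 5 gives the assertion when $c$ is small. ∎

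The next lemma uses the lower set property to locate a rectangle.

**Lemma 7.** *Let $J=[a,a']\subset[1,N-1]$ satisfy $|X(a')-X(a)|>3\cdot2^d\varepsilon$. Let $b_q$ be the least $i$ for which $J$ meets $M^q_0(i)$. Then $b=(b_1,\dots,b_d)\in\Lambda_{a'}$. In particular $\Phi(a',b)=Y(b)$.*

*Proof.* By Lemma 3, $b_q$ exists and $b_q\ge1$. For $S\subset\{1,\dots,d\}$ put $u^S_q=b_q-1$ if $q\in S$, and $u^S_q=n$ otherwise. If $b\notin\Lambda_{a'}$, then no $z\in\Lambda_{a'}$ satisfies $z\ge b$. Inclusion–exclusion then gives
$$X(a')-X(a)=\sum_{S\ne\emptyset}(-1)^{|S|+1}\big(\Phi(a',u^S)-\Phi(a,u^S)\big).$$
By Lemma 3 each term is at most $3\varepsilon$ in absolute value, a contradiction. ∎

To such a $J$, and to any ordering of the directions $1,\dots,d$, we attach a *path*. It starts at $(a',b)$, and the directions are *raised* one after another. Raising $q$ at a point $p$ means the following.

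1. Round the other levels upwards to the marks $M^q_l(p_q)$.
2. Round the time to $M^q_0(p_q)$, on a side for which it stays in $J$. This is possible because $p_q\ge b_q$.
3. Replace $p_q$ by $n$.

The roundings in one raising change $\Phi$ by at most $3d\varepsilon$. At the end of the path the value of $\Phi$ is $X(\theta)$ for some $\theta\in J$.

We now bound the number of oscillations. The argument is deterministic.

**Proposition 8.** *There is a $B=B(d)\ge2$ such that $\nu(B\varepsilon)\le(2Km)^C$ at every point of $\Omega$ where the conclusions (a) and (b) of Lemma 6 hold.*

*Proof.* Put $\eta=d(6d+1)\varepsilon$.

*Step 1: oscillations inside a cell.* Let $p,p'$ differ only in the $l$-th coordinate, with $p_l<p'_l$ in one cell, and suppose $|\Phi(p)-\Phi(p')|>\eta$. Take a direction $q\ne l$. By Lemma 3 the interval $[p_l,p'_l]$ meets $M^q_l(p_q)$. Round its two ends inwards, round the other coordinates upwards, and replace $p_q$ by $n$ in both points. By (a), the difference of the two values changes by at most $(6d+1)\varepsilon$.

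We do this for every $q\ne l$. For an interval $I$ contained in one cell we obtain
$$w_0(I)\le\eta+\max_{t,t'\in I}|X(t)-X(t')|, \tag{7}$$
$$w_l(I)\le\eta+\max_{t\in A_0}\ \max_{i,i'\in I}|X_i(t)-X_{i'}(t)|\qquad(l\ge1), \tag{8}$$
where $X_i(t)=E^{(l)}_iX(t)$.

If the time is $N$ at the start, it remains $N$, and (b) applies to the final pair. Therefore
$$|Y(u)-Y(u')|\le d(\eta+\varepsilon)\quad\text{if $u_l,u'_l$ lie in the same cell for every $l$.} \tag{9}$$

*Step 2: reduction to the time axis.* We claim that for $B'>0$ and $l\ge1$,
$$\nu_l\big((2B'+8)\varepsilon+\eta\big)\le K+\nu_0(B'\varepsilon)+1. \tag{10}$$
Cut $A_0$ into at most $\nu_0(B'\varepsilon)+1$ blocks with $w_0\le B'\varepsilon$. At most $K$ of the intervals counted on the left of (10) fail to lie in one cell. By (8), each of the others contains $i<i'$ such that $|X_{i'}(t)-X_i(t)|>(2B'+8)\varepsilon$ for some $t$.

Let $a$ and $a'$ be the largest elements not exceeding $t$ of $M^l_0(i)$ and $M^l_0(i')$ respectively. Suppose that the block of $a'$ contains some $a''\in M^l_0(i)$.

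- If $a''\le t$, the block contains $a$. Then Lemma 3 and (b) give $|X_{i'}(t)-X_i(t)|\le(B'+7)\varepsilon$.
- If $a''>t$, the block contains $t$. Then (b) gives $|X_{i'}(t)-X_i(t)|\le(2B'+1)\varepsilon$.

Both cases are impossible. So this block receives its first mark during $(i,i']$, and (10) follows.

It remains to bound $\nu_0(B'\varepsilon)$ for a large $B'=B'(d)$.

*Step 3: a homogeneous family of paths.* By (7), there are $T\ge(\nu_0(B'\varepsilon)-K-2)/(2K)$ disjoint intervals $I_1<\dots<I_T$ which lie in a single cell, avoid $0$ and $N$, and on each of which $X$ oscillates by more than $B'\varepsilon-\eta$. By (5), the steps of $X$ in this cell are at most $\varepsilon$. Put
$$\Gamma=2d(\eta+\varepsilon)+2\eta+d(6d+2)\varepsilon,$$
$$R_d=2d+2^{d^2+1},\qquad R_\alpha=R_d\,R_{\alpha+1}^{\,d}\quad(0\le\alpha<d).$$

If $B'$ is large, then on each $I_k$ the function $X$ crosses $R_0$ bands of width $(3\cdot2^d+3)\varepsilon$ whose mutual distances exceed $\Gamma$. So $I_k$ contains intervals $J_{k,j}$, $1\le j\le R_0$, which satisfy the hypothesis of Lemma 7 and
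$$|X(\theta)-X(\theta')|>\Gamma\qquad(\theta\in J_{k,j},\ \theta'\in J_{k,j'},\ j\ne j'). \tag{11}$$
We call $j$ the *stage*.

Consider the paths attached to the $J_{k,j}$, for all orderings of the directions. Each level, at each point of such a path, is a function of $k$. The number of these functions depends only on $d$. We pass to a subset of the indices $k$ on which

- each function takes all its values in one cell;
- for any functions $g,h$ on the same axis, including $g=h$, the truth of $g(k)<h(k')$ depends only on the sign of $k'-k$.

Only a power is lost in doing so, by the following familiar use of partial orders. The first condition and the case $k=k'$ follow from the pigeonhole principle. If $g(k)\ge h(k)$ for all $k$, the relation "$k<k'$ and $g(k)<h(k')$" is transitive. If $g(k)<h(k)$ for all $k$, the relation "$k<k'$ and $g(k)\ge h(k')$" is transitive. A partial order on $T$ points has a chain or an antichain of size at least $\sqrt T$, and either is homogeneous. The case $k>k'$ is treated in the same way.

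After renumbering the retained indices, it therefore suffices to derive a contradiction from $T\ge10m+40$.

Each function is now constant or strictly monotone. For functions on the same axis, write $g\prec h$ if $g(k)<h(k')$ for all $k,k'$. Write $g\sim h$ if neither $g\prec h$ nor $h\prec g$.

Suppose $g\sim h$. By homogeneity, for any two distinct indices the interval spanned by the two values of $g$ meets the interval spanned by the two values of $h$. Apply this to the pairs $\{k-2,k-1\}$ and $\{k+1,k+2\}$. We see that either $g$ and $h$ are the same constant, or both are nonconstant and
$$h(k)\ \text{ lies strictly between }\ g(k-2)\ \text{ and }\ g(k+2)\qquad(3\le k\le T-2). \tag{12}$$
It follows that $\sim$ is an equivalence relation, that $\prec$ orders its classes linearly, and that equivalent functions take values in the same cell.

Consider the raising of a direction $q$ for the stage $j$. Let $\tau_j(k)$ be the $q$-th level just before it. Let $g_j(k)$ and $h_j(k)$ be the $l$-th level before and after rounding. Then $h_j(k)$ is the least element of $M^q_l(\tau_j(k))$ which is at least $g_j(k)$. Since the sets of marks increase,
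$$\tau_{j'}(k')\le\tau_j(k)\ \text{ and }\ g_j(k)\le h_{j'}(k')\quad\Longrightarrow\quad h_j(k)\le h_{j'}(k'). \tag{13}$$

*Step 4: the first part of the paths.* We choose the ordering of the directions and discard stages as we go. Suppose that $\alpha$ directions have been raised and $R_\alpha$ stages remain. If for some unraised $q$ the current $q$-th levels of $R_{\alpha+1}$ stages are pairwise inequivalent, keep these stages and raise $q$. If there is no such $q$, stop. By the pigeonhole principle we can then keep $R_d$ stages whose current $l$-th levels are equivalent, for each unraised $l$.

Let $S$ be the set of raised directions. Let $S'$ be the set of unraised directions whose current levels are nonconstant. Either set may be empty.

We claim that, after discarding at most $d$ stages, for each $l\in S'$ the $l$-th levels of all remaining stages have belonged to one class since the start. We argue backwards through the raisings. Suppose that in one raising the $h_j$ are equivalent and nonconstant. The $\tau_j$ are pairwise inequivalent. Let $j'$ be the stage with the least $\tau_{j'}$, and let $j\ne j'$.

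- If $g_j\prec h_{j'}$, then (13) gives $h_j(k)\le h_{j'}(k')$ for all $k,k'$, contrary to (12).
- If $h_{j'}\prec g_j$, then $h_{j'}\prec h_j$, which is also false.

So $g_j\sim h_{j'}$. We discard $j'$, which does not depend on $l$, and pass to the preceding raising. This proves the claim.

Next, for each $q\in S$ let $j_q$ be the remaining stage with the least $\tau_j$ in the raising of $q$, and put $i_q=\max_k\tau_{j_q}(k)$. Discard the stages $j_q$. At least $2^{d^2+1}$ stages are left, and each of them raises $q$ from a level greater than $i_q$. The paths of the stage $j_q$ show that

- $M^q_0(i_q)$ meets every $I_k$;
- for $l\in S'$, the set $M^q_l(i_q)$ contains all values of some function from the class of the $l$-th levels.

Fix $k^*=\lfloor T/2\rfloor$. Apply Lemma 4 to the left endpoints of the $I_k$ with $k>k^*$. We get a point
$$\theta^*\in\bigcap_{q\in S}\widehat M^q_0(i_q)$$
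which lies to the right of $I_{k^*}$, in the same cell.

For $l\in S'$, fix a function $g$ in the class of the $l$-th levels. Take the values $g(k)$ with $k$ divisible by $4$, $|k-k^*|\ge2$, and $k$ on the side of $k^*$ where $g$ is smaller. By (12), Lemma 4 applies to these values. We get a point
$$v_l\in\bigcap_{q\in S}\widehat M^q_l(i_q)$$
which lies in the cell of this class and is smaller than the value at $k^*$ of every function in the class.

From now on we evaluate at $k=k^*$. Compare the path of a remaining stage, during the raising of $S$, with a *reference path*. The reference path has the same coordinates, except that its time is frozen at $\theta^*$ and its levels $l\in S'$ are frozen at $v_l$.

The path starts at $(a',b)$, with value $Y(b)$. The reference path starts at a point $(\theta^*,u)$ with $u\le b\in\Lambda_{a'}\subset\Lambda_{\theta^*}$, so its value is $Y(u)$. By (9) the two values differ by at most $d(\eta+\varepsilon)$.

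In each raising, the two rounded points lie in the same cells, and their coordinates belong to the sets $\widehat M$. By Lemma 3 and (a), the difference of their values changes by at most $(6d+1)\varepsilon$.

The reference path ends at a point which does not depend on the stage. Its coordinates are $\theta^*$, the level $n$ for $l\in S$, the level $v_l$ for $l\in S'$, and a common constant in each other direction. Consequently, once $S$ has been raised, the values of $\Phi$ for any two remaining stages differ by at most $2d(\eta+\varepsilon)+2\eta$.

*Step 5: the rest of the paths.* Raise the other directions in any order. We maintain the property that, on each level axis, the functions of all remaining stages are equivalent.

In one raising, each stage has either $h_j\sim g_j$ or $g_j\prec h_j$. Suppose that $j$ and $j'$ are both of the second kind. Then $g_j\prec h_{j'}$. Since $\tau_j\sim\tau_{j'}$, there are $k,k'$ with $\tau_{j'}(k')\le\tau_j(k)$. So (13) excludes $h_{j'}\prec h_j$, and by symmetry $h_j\sim h_{j'}$. Thus the property is preserved if, for each $l$, we keep the stages of the more frequent kind. After at most $d^2$ such selections, at least two stages remain.

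For these two stages, each raising starts after rounding from points $(\pi,i)$ and $(\pi',i')$ lying in the same cells, say with $i\le i'$. Use (b) to move the first point from $i$ to $i'$. Then use (a) to move both from $i'$ to $n$. Including the roundings, the difference of the values changes by at most $(6d+2)\varepsilon$. The final values of the two paths therefore differ by at most $\Gamma$. This contradicts (11). ∎

*Proof of Theorem 2.* Let $\varepsilon>0$ and $\varepsilon_k=B^{-k}\varepsilon$. Let $\lambda$ be a large number, to be chosen below. We work on the intersection of $\{G\le\varepsilon\}$ with all the events $\Omega(\varepsilon_k,s)$, where $k\ge0$ and $s\ge\lambda+4k\log B$. Put $x_k=\nu(\varepsilon_k)$.

For these $s$ and $\delta=c\varepsilon_k/\sqrt s$ we have $(G/\delta)^2\le B^{2k}s/c^2\le e^s$. By Lemmas 3 and 4, the size condition of Lemma 6 holds for some such $s$ with
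$$s\le\lambda+4k\log B+C\log^*n\cdot\log(4+4x_k).$$
Proposition 8 and (4) now give
$$x_{k-1}\le(2m\lambda)^{C_1}B^{C_1k}(1+x_k)^{1/2}\qquad(k\ge1),$$
with $C_1=C_1(d)\ge1$.

The number $W=\sup_{k\ge0}B^{-2C_1k}(1+x_k)$ is finite, because $x_k\le N$. It satisfies $W\le1+(2m\lambda)^{C_1}B^{2C_1}W^{1/2}$. Hence $W\le(2m\lambda)^{C}$.

By (5), single steps are at most $\varepsilon$, and so $\Phi^*\le2\varepsilon(1+x_0)$. With $r=2C_1+1$ we obtain
$$V_r^r\le x_0(2\Phi^*)^r+\sum_{k\ge1}x_k\varepsilon_{k-1}^r\le(L\varepsilon)^r,\qquad L=(2m\lambda)^{C}.$$
Lemma 6 therefore gives
$$\mu(V_r>L\varepsilon)\le\mu(G>\varepsilon)+2e^{-\lambda}\sum_{k\ge0}B^{-4k}\mu(\Phi^*\ge B^{-k}\varepsilon/32).$$
Integrating against $\varepsilon\,d\varepsilon$ yields
$$\|V_r\|_2^2\le L^2\|G\|_2^2+CL^2e^{-\lambda}\|\Phi^*\|_2^2 .$$
Choose $\lambda=C\log^*n$ so large that the last coefficient is at most $1/2$. Since $\Phi^*\le V_r\in L^2$, the last term can be absorbed into the left side. As $L\le C^{\log^*n}$, (3) completes the proof. ∎

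*Proof of Theorem 1.* Let $L=C^{\log^*n}$ be the constant of Theorem 2, and put $s=\lceil\log(2+4L^r)\rceil\le C\log^*n$. Consider the event
$$\Omega(\varepsilon,s)\cap\{V_r\le L\varepsilon,\ G_0\le c\varepsilon/\sqrt s,\ Y^*\le\varepsilon\}.$$
On it $\nu(\varepsilon)\le L^r$, so (c) of Lemma 6 applies. By (5), the steps of $X$ are at most $\varepsilon$. We claim that on this event
$$X^*\le C_2\varepsilon,\qquad C_2=3\cdot2^d+2+d(3d+1).$$

Suppose that $|X(a')|>C_2\varepsilon$. Let $a<a'$ be the largest time with $|X(a')-X(a)|>3\cdot2^d\varepsilon$. Then $|X|>(1+d(3d+1))\varepsilon$ throughout $J=[a,a']$. In particular $J$ contains neither $0$ nor $N$.

By Lemma 7, a path attached to $J$ starts at a value of modulus at most $Y^*\le\varepsilon$. By Lemma 3 and (c), each raising changes the value by at most $(3d+1)\varepsilon$. The path ends at $X(\theta)$ with $\theta\in J$, which is a contradiction.

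Thus
$$\mu(X^*>C_2\varepsilon)\le\mu(V_r>L\varepsilon)+\mu(G_0>c\varepsilon/\sqrt s)+\mu(Y^*>\varepsilon)+e^{-s}\mu(\Phi^*\ge\varepsilon/32).$$
Integrate against $\varepsilon\,d\varepsilon$, and use $\Phi^*\le V_r$ and $e^s\ge L^2$. We get
$$\|X^*\|_2\le C\big(L^{-1}\|V_r\|_2+\sqrt s\,\|G_0\|_2+\|Y^*\|_2\big).$$
Theorem 2, (2) and (3) give the result, and the induction on $d$ is complete. ∎

## 3. Applications

**1. Haar and trigonometric series.** Let $\mathbb G$ be $\mathbb T=\mathbb R/\mathbb Z$ or $\mathbb R$. On $L^2(\mathbb G)$ let $E_i$ be the operator of averaging over dyadic intervals of length $2^{-i}$. Put $\Delta_1=E_0$ and $\Delta_i=E_{i-1}-E_{i-2}$ for $i\ge2$. Let $\Pi_1$ be the Fourier projection onto $|\xi|<1$, and for $j\ge2$ let $\Pi_j$ be the projection onto $2^{j-2}\le|\xi|<2^{j-1}$. The tensor products on $L^2(\mathbb G^d)$ are denoted by $\Delta_z$ and $\Pi_z$.

Theorem 1 holds with $\Delta_z$ in place of $P_z$. To see this, work on each unit cube separately. Multiply $f$ by $d$ independent random signs, and let the $q$-th sign be revealed at the first step of the $q$-th filtration. This turns $\Delta_1$ into a martingale difference.

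**Theorem 9.** *For $f\in L^2(\mathbb G^d)$ and increasing lower sets $\Lambda_t\subset\{1,\dots,n\}^d$,*
$$\Big\|\max_t\Big|\sum_{z\in\Lambda_t}\Pi_zf\Big|\Big\|_2\le C(\log^*n)^{(d-1)/2}\|f\|_2. \tag{14}$$
*If $f\in L^2(\mathbb T^d)$ and $\sum_\xi|\hat f(\xi)|^2(\log^*|\xi|)^a<\infty$ for some $a>d-1$, then the step hyperbolic cross sums $\sum_{z_1+\dots+z_d\le t}\Pi_zf$ converge to $f$ almost everywhere.*

*Proof.* We use the standard almost orthogonality estimate
$$\|\Delta_i\Pi_j\|_{2\to2}\le C2^{-|i-j|/2}.$$
For $i>j$ it follows from the inequalities of Poincaré and Bernstein. For $i\le j$ it follows by duality, since $\|g(\cdot+y)-g\|_2^2\le C2^i|y|\,\|g\|_2^2$ for $g$ in the range of $\Delta_i$.

For $h\in\mathbb Z^d$ put $f_h=\sum_z\Delta_{z+h}\Pi_zf$, where the sum runs over $z\in\{1,\dots,n\}^d$ with $z+h\ge\mathbf 1=(1,\dots,1)$. Orthogonality gives $\|f_h\|_2\le C2^{-|h|_1/2}\|f\|_2$. The sets
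$$\Lambda^h_t=\{y\ge\mathbf 1:\ (y-h)\vee\mathbf 1\in\Lambda_t\}$$
are increasing lower sets in a cube of side $n+|h|_1$, and
$$\sum_{z\in\Lambda_t}\Pi_zf=\sum_h\sum_{y\in\Lambda^h_t}\Delta_yf_h .$$
Applying Theorem 1 to each $f_h$ and summing over $h$ proves (14).

For the second assertion, let $f^{(k)}$ be the part of $f$ with frequencies $2^k\le\log^*|\xi|<2^{k+1}$. By (14), the maximal function of $\sum_{k\ge k_0}f^{(k)}$ has norm at most $C\sum_{k\ge k_0}2^{k(d-1)/2}\|f^{(k)}\|_2$. By the Cauchy–Schwarz inequality this tends to $0$ as $k_0\to\infty$. The rest of $f$ is a trigonometric polynomial, so the sums converge almost everywhere. ∎

**2. Hyperbolic Riesz means.** Let $\psi$ be an absolutely continuous, compactly supported function on $[0,\infty)$, Lipschitz near $0$, with $\psi'\in L^2$. For $f\in L^2(\mathbb R^d)$ define
$$\widehat{T_sf}(\xi)=\psi(|\xi_1\cdots\xi_d|/s)\,\hat f(\xi).$$
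This covers the operators in Seeger's problem. It also covers the hyperbolic Riesz means $\psi(x)=(1-x^2)_+^\gamma$ of every order $\gamma>1/2$.

**Theorem 10.** *If $\hat f$ is supported in $\{|\xi|\le R\}$, then*
$$\big\|\sup_{s\ge1}|T_sf|\big\|_2\le C_{d,\psi}(\log^*R)^{(d-1)/2}\|f\|_2 .$$
*If $f\in L^2(\mathbb R^d)$ and $\int|\hat f(\xi)|^2(\log^*|\xi|)^a\,d\xi<\infty$ for some $a>d-1$, then $T_sf\to\psi(0)f$ almost everywhere as $s\to\infty$.*

*Proof.* Let $j\ge d$ be the least integer with $R\le2^j$, and put $n=(d+1)j+2$. By dilation, (14) remains true when the frequency intervals defining the $\Pi_i$ are multiplied by $2^{-dj}$. Put
$$\rho(z)=\prod_q2^{z_q-1-dj},\qquad \Lambda_k=\{z\in\{1,\dots,n\}^d:\rho(z)\le2^k\}\quad(k\ge0).$$

For $\xi$ in the block $z$, the product $x=|\xi_1\cdots\xi_d|$ satisfies $x\le\rho(z)$. If all $z_q\ge2$, then $\rho(z)\le2^dx$. If some $z_q=1$, then $\rho(z)\le1$. So on the support of $\hat f$, the multiplier $\chi_k$ of $\sum_{z\in\Lambda_k}\Pi_z$ equals $1$ for $x\le2^{k-d}$ and $0$ for $x>2^k$. Hence
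$$\sum_{k\ge0}|\psi(2^{-k}x)-\psi(0)\chi_k(\xi)|^2\le C_{d,\psi}.$$
Plancherel's theorem and (14) give the required bound for $\sup_k|T_{2^k}f|$. Finally,
$$\sum_{k\ge0}\ \sup_{2^k\le s\le2^{k+1}}|T_sf-T_{2^k}f|^2\le\int_1^\infty|s\,\partial_sT_sf|^2\,\frac{ds}s ,$$
and the integral of the right side over $\mathbb R^d$ is at most $\|f\|_2^2\int_0^\infty x|\psi'(x)|^2dx$. This proves the maximal inequality.

If $\hat f$ has compact support, then $T_sf\to\psi(0)f$ uniformly. The general case follows from the decomposition used in the proof of Theorem 9. ∎
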